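# A short proof of soundness and completeness for effect handlers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura proved that his categorical models of deep effect handlers are sound and complete, with and without sum types and effect theories. We give one short proof of all these results, for the same models and the same interpretation. We show that each model can be presented by one operation for each term former, subject to the axioms of the calculus. For that presentation, soundness is a routine induction and the term model satisfies every law by definition. The handler laws are calculated with in only one lemma.

## 1. Introduction

**Previous results.** Strong monads give sound and complete semantics for call-by-value calculi without handlers (Moggi [10]; Levy, Power and Thielecke [5]). For handlers, soundness in free models is due to Plotkin and Pretnar [11] and to Bauer and Pretnar [1]. Kura [3] introduced a larger class of models and obtained the first completeness theorems. They cover a basic calculus (§4.1–4.2 there), its extension by base types and sums (§4.4), and a calculus with effect theories (§6.4). I know of no other proof of these theorems.

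The work in Kura's proof comes from a mismatch. The syntax handles a computation of any type and binds its result in a return clause. The model has an algebra map $TR\to R$, parametrised by a handler, whose laws involve multiplication and strength. Kura translates between the two sets of three laws four times: for soundness and for completeness, without and with effect theories.

**What is new.** The theorem is Kura's, and the contribution here is a simpler proof. We introduce *direct models*, whose operations and laws are those of the syntax. They are sound and complete for formal reasons (Section 3). We then show that they are interchangeable with Kura's models (Section 4). The algebra $a_h$ and the handling operation $\mathsf{hd}_h$ determine each other by

$$\mathsf{hd}_h(m,x.n)=a_h(\mathsf{let}\ x=m\ \mathsf{in}\ \mathsf{ret}\ n),\qquad a_h(s)=\mathsf{hd}_h(s,r.r).$$

This conversion holds the handler $h$ fixed, so it does not matter which handlers are allowed. Effect theories therefore need no second proof.

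**Ideas used.** Presenting algebras by an extension operator is due to Marmolejo and Wood [7], following Manes's presentation of monads [6]. A strong version appears in [8, Definition 3.4]. Kura himself mentions an operation with the arity of $\mathsf{hd}$ before replacing it by the algebra map. Reading term formers as operations that commute with substitution is standard [2], as is the term category [4, 5].

Apart from the Yoneda lemma, we quote only one result: the equivalence of strong monads and strong Kleisli triples [9]. Kura's proof uses it too.

## 2. The theorem

This section recalls the definitions of [3], in a form that covers all three calculi.

### 2.1 The calculi

An *effect* $\varepsilon=(\Sigma,\mathcal E)$ consists of a finite signature $\Sigma$ of operations $\mathsf{op}:A_{\mathsf{op}}\rightarrowtail B_{\mathsf{op}}$ and a set $\mathcal E$ of axioms. Types, values, computations and handlers are as follows, where $j$ ranges over a finite list.

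$$\begin{aligned}
A,B&::=b\mid \textstyle\prod_jA_j\mid\coprod_jA_j\mid A\to C\qquad\qquad C::=A\,!\,\varepsilon\\
V,W&::=x\mid f(\vec V)\mid\langle V_j\rangle_j\mid\pi_jV\mid\iota_jV\mid\lambda x.M\\
L,M,N&::=V\,W\mid\mathsf{ret}\ V\mid\mathsf{let}\ x=M\ \mathsf{in}\ N\mid\mathsf{op}(V)\\
&\qquad\mid\mathsf{case}\ V\ \{\iota_jx\mapsto M_j\}_j\mid\mathsf{hd}_H(M,x.N)\\
H&::=\{\mathsf{op}(x,k)\mapsto H_{\mathsf{op}}\}_{\mathsf{op}\in\Sigma}
\end{aligned}$$

Here $\mathsf{hd}_H(M,x.N)$ abbreviates "handle $M$ with $H$ to $x.N$". Each $H_{\mathsf{op}}$ is a computation, and $H_{\mathsf{op}}(V,W)$ means $H_{\mathsf{op}}[V/x,W/k]$. Terms carry their type annotations, which we suppress. The letter $t$ ranges over values, computations and handlers.

There are three calculi.

- **The basic calculus** has no base types $b$, primitives $f$ or sums. Every $\mathcal E$ is empty, and $A_{\mathsf{op}},B_{\mathsf{op}}$ are arbitrary value types.
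- **The extended calculus** adds base types and primitives, or sums, or both.
- **The calculus with theories** has base types and sums. It requires $A_{\mathsf{op}},B_{\mathsf{op}}$ to be *ground*, that is, free of $\to$. Here $\mathcal E$ is any set of axioms $\Delta\vdash P\sim Q:G\,!\,\Sigma$, with $\Delta$ and $G$ ground and
$$P,Q::=\mathsf{ret}\ U\mid\mathsf{let}\ y=\mathsf{op}(U)\ \mathsf{in}\ P\mid\mathsf{case}\ U\ \{\iota_jy\mapsto P_j\}_j.$$
The values $U$ are built from variables, tuples, projections and injections.

Typing is that of fine-grain call-by-value. The two parts of a $\mathsf{let}$ have the same effect, and $\mathsf{op}(V):B_{\mathsf{op}}\,!\,(\Sigma,\mathcal E)$ when $\mathsf{op}\in\Sigma$ and $V:A_{\mathsf{op}}$. We have $\Gamma\vdash H:\Sigma\Rightarrow C$ when $\Gamma,x:A_{\mathsf{op}},k:B_{\mathsf{op}}\to C\vdash H_{\mathsf{op}}:C$ for every $\mathsf{op}\in\Sigma$. Define

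$$\begin{aligned}
(\mathsf{ret}\ U)[H,k]&=k\,U,\\
(\mathsf{let}\ y=\mathsf{op}(U)\ \mathsf{in}\ P)[H,k]&=H_{\mathsf{op}}(U,\lambda y.P[H,k]),\\
(\mathsf{case}\ U\ \{\iota_jy\mapsto P_j\}_j)[H,k]&=\mathsf{case}\ U\ \{\iota_jy\mapsto P_j[H,k]\}_j.
\end{aligned}\tag{1}$$

The handler $H$ *respects* $\mathcal E$ if $\Gamma,\Delta,k:G\to C\vdash P[H,k]=Q[H,k]$ for every axiom in $\mathcal E$. The term $\mathsf{hd}_H(M,x.N)$ has type $C$ when $M:A\,!\,(\Sigma,\mathcal E)$, the handler $H:\Sigma\Rightarrow C$ respects $\mathcal E$, and $N:C$ given $x:A$.

Equality is defined simultaneously with typing. It is the least congruence on well-typed terms containing the axioms below. Their premises say that the metavariables are well typed and that $H$ respects the relevant $\mathcal E$. The usual freshness conditions apply.

$$\begin{array}{ll}
(\times)&\pi_i\langle V_j\rangle_j=V_i,\qquad\langle\pi_jV\rangle_j=V\\[2pt]
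(\to)&(\lambda x.M)\,V=M[V/x],\qquad\lambda x.V\,x=V\\[2pt]
(+)&\mathsf{case}\ \iota_iV\ \{\iota_jx\mapsto M_j\}_j=M_i[V/x],\\
&\mathsf{case}\ V\ \{\iota_jx\mapsto M[\iota_jx/z]\}_j=M[V/z]\\[2pt]
(\mathrm{let})&(\mathsf{let}\ x=M\ \mathsf{in}\ \mathsf{ret}\ x)=M,\qquad(\mathsf{let}\ x=\mathsf{ret}\ V\ \mathsf{in}\ N)=N[V/x],\\
&(\mathsf{let}\ y=(\mathsf{let}\ x=L\ \mathsf{in}\ M)\ \mathsf{in}\ N)=(\mathsf{let}\ x=L\ \mathsf{in}\ \mathsf{let}\ y=M\ \mathsf{in}\ N)\\[2pt]
(\mathrm{Ax})&P[\sigma]=Q[\sigma]:G\,!\,(\Sigma,\mathcal E)\quad\text{for }P\sim Q\text{ in }\mathcal E\text{ and any substitution }\sigma\\[2pt]
(\mathrm{H1})&\mathsf{hd}_H(\mathsf{ret}\ V,x.N)=N[V/x]\\[2pt]
(\mathrm{H2})&\mathsf{hd}_H(\mathsf{let}\ x=L\ \mathsf{in}\ M,\ y.N)=\mathsf{hd}_H(L,\ x.\mathsf{hd}_H(M,y.N))\\[2pt]
(\mathrm{H3})&\mathsf{hd}_H(\mathsf{op}(V),x.N)=H_{\mathsf{op}}(V,\lambda x.N)
\end{array}$$

### 2.2 Kura's models

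Let $\mathbb C$ be a category with chosen finite products, and let $\alpha$ be its associator. Monads are labelled by *indices* $e$.

In the first two calculi, an index is a finite signature whose $A_{\mathsf{op}},B_{\mathsf{op}}$ are objects of $\mathbb C$, and it has no axioms. An effect $\varepsilon$ denotes the index $[\![\varepsilon]\!]$ obtained by interpreting its types. In the calculus with theories, an index is an effect and $[\![\varepsilon]\!]=\varepsilon$. There we also write $A_{\mathsf{op}},B_{\mathsf{op}}$ for the objects these ground types denote.

The *handler-free part* of a model consists of:

1. A strong monad $(T_e,\eta,\mu,\theta)$ for each index $e$.
2. Objects $X\Rightarrow_eY$ with bijections $\Lambda:\mathbb C(Z\times X,T_eY)\cong\mathbb C(Z,X\Rightarrow_eY)$ natural in $Z$. Put $\mathrm{ev}=\Lambda^{-1}(\mathrm{id})$.
3. If the calculus has sums, objects $\coprod_jX_j$ with maps $\iota_j$ such that restriction $\mathbb C(Z\times\coprod_jX_j,T_eY)\to\prod_j\mathbb C(Z\times X_j,T_eY)$ is bijective for all $e,Z,Y$. Its inverse is written $[-]_j$.
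4. Objects for the base types, morphisms for the primitives, and morphisms $\mathsf{op}:A_{\mathsf{op}}\to T_eB_{\mathsf{op}}$ for the operations of $e$, such that $[\![P]\!]=[\![Q]\!]$ for each axiom of $e$.

Types are interpreted by this structure, with $[\![A\,!\,\varepsilon]\!]=T_{[\![\varepsilon]\!]}[\![A]\!]$ and $[\![A\to B\,!\,\varepsilon]\!]=[\![A]\!]\Rightarrow_{[\![\varepsilon]\!]}[\![B]\!]$. Contexts denote iterated binary products. Variables denote projections, tuples denote tuples, and $f,\pi_j,\iota_j,\mathsf{op}$ act by composition. Further,

$$\begin{gathered}
{}[\![\lambda x.M]\!]=\Lambda[\![M]\!],\qquad[\![V\,W]\!]=\mathrm{ev}\circ\langle[\![V]\!],[\![W]\!]\rangle,\qquad[\![\mathsf{ret}\ V]\!]=\eta\circ[\![V]\!],\\
{}[\![\mathsf{let}\ x=M\ \mathsf{in}\ N]\!]=\mu\circ T[\![N]\!]\circ\theta\circ\langle\mathrm{id},[\![M]\!]\rangle,\\
{}[\![\mathsf{case}\ V\ \{\iota_jx\mapsto M_j\}_j]\!]=\big[[\![M_j]\!]\big]_j\circ\langle\mathrm{id},[\![V]\!]\rangle.
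\end{gathered}$$

For indices $e,e'$ and an object $X$, write

$$T=T_e,\qquad R=T_{e'}X,\qquad\mathcal H=\prod_{\mathsf{op}\in e}\Big(\big(A_{\mathsf{op}}\times(B_{\mathsf{op}}\Rightarrow_{e'}X)\big)\Rightarrow_{e'}X\Big).$$

For $\Delta\vdash P:G\,!\,\Sigma$, define $\overline P:\mathcal H\times([\![\Delta]\!]\times([\![G]\!]\Rightarrow_{e'}X))\to R$ as follows. Here $p_1,p_2,p_3$ are the three projections, and $\rho$ moves the factor for $y$ to the end of $[\![\Delta]\!]$.

$$\begin{aligned}
\overline{\mathsf{ret}\ U}&=\mathrm{ev}\circ\langle p_3,[\![U]\!]p_2\rangle,\\
\overline{\mathsf{let}\ y=\mathsf{op}(U)\ \mathsf{in}\ P}&=\mathrm{ev}\circ\langle\pi_{\mathsf{op}}p_1,\langle[\![U]\!]p_2,\Lambda(\overline P\rho)\rangle\rangle,\\
\overline{\mathsf{case}\ U\ \{\iota_jy\mapsto P_j\}_j}&=[\overline{P_j}\rho]_j\circ\langle\mathrm{id},[\![U]\!]p_2\rangle.
\end{aligned}\tag{2}$$

Call $h:Z\to\mathcal H$ *admissible* if $\overline P\circ(h\times\mathrm{id})=\overline Q\circ(h\times\mathrm{id})$ for every axiom of $e$.

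A *model* is a handler-free part together with an operation $a$ for each $(e,e',X)$. It sends an admissible $h:Z\to\mathcal H$ and any $s:Z\to TR$ to $a_h(s):Z\to R$, naturally in $Z$. For all suitably typed $r,w,v,k$ with domain $Z$, it satisfies

$$\begin{aligned}
a_h(\eta\circ r)&=r,\\
a_h(\mu\circ w)&=a_h\big(T(a_{h\pi_1}(\pi_2))\circ\theta\circ\langle\mathrm{id},w\rangle\big),\\
a_h\big(T\mathrm{ev}\circ\theta\circ\langle k,\mathsf{op}\circ v\rangle\big)&=\mathrm{ev}\circ\langle\pi_{\mathsf{op}}h,\langle v,k\rangle\rangle.
\end{aligned}\tag{3}$$

This is the definition in [3, §6.4]. Without axioms every $h$ is admissible, so by Yoneda $a_h(s)=\mathbf{handle}\circ\langle h,s\rangle$ for a unique $\mathbf{handle}:\mathcal H\times TR\to R$. By naturality of $\theta$, the laws (3) are then the three diagrams of [3, §4.1], precomposed with arbitrary morphisms.

The remaining clauses of the interpretation are

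$$\begin{aligned}
{}[\![H]\!]&=\langle\Lambda([\![H_{\mathsf{op}}]\!]\circ\alpha^{-1})\rangle_{\mathsf{op}},\\
{}[\![\mathsf{hd}_H(M,x.N)]\!]&=a_{[\![H]\!]}\big(T[\![N]\!]\circ\theta\circ\langle\mathrm{id},[\![M]\!]\rangle\big).
\end{aligned}\tag{4}$$

The last clause requires $[\![H]\!]$ to be admissible, so the interpretation is a priori partial.

**Theorem (Kura).** *For each of the three calculi:*

1. *In every model, every well-typed term has a denotation, and $\Gamma\vdash t=t'$ implies $[\![t]\!]=[\![t']\!]$.*
2. *There is a model in which $[\![t]\!]=[\![t']\!]$ implies $\Gamma\vdash t=t'$, for all well-typed $t,t'$ with the same context and type.*

## 3. Direct models

We use variables to describe morphisms. For a list $\Gamma$ of variables typed by objects, put $|\varnothing|=1$ and $|\Gamma,x:X|=|\Gamma|\times X$. An *element of $Y$ over $\Gamma$* is a morphism $|\Gamma|\to Y$. Variables stand for projections, and $g(v,w)$ stands for $g\circ\langle v,w\rangle$. A substitution of elements for variables is a morphism $\sigma:|\Gamma|\to|\Delta|$, and $m[\sigma]=m\circ\sigma$. Weakening and exchange are substitutions, which we leave silent.

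An operation on elements is *natural* if it commutes with substitution, where $\sigma$ acts under a binder as $\sigma\times\mathrm{id}$. Every object $Z$ is isomorphic to $|z:Z|$. So natural operations defined over all contexts are the same as natural operations defined over all objects.

**Definition.** A *direct model* on $\mathbb C$ consists of objects for the base types, objects $\coprod_jX_j$, $T_eX$ and $X\Rightarrow_eY$, and a natural operation on elements for each of the formers

$$f,\quad\iota_j,\quad\lambda,\quad\text{application},\quad\mathsf{ret},\quad\mathsf{let},\quad\mathsf{op},\quad\mathsf{case},\quad\mathsf{hd}.$$

Items absent from the calculus are omitted. The operations are typed by the rules of §2.1. Value types are replaced by arbitrary objects, effects by indices, function types by $X\Rightarrow_eY$, and computations by elements of $T_eX$. *The axioms of §2.1 must hold with their metavariables ranging over elements.*

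In particular, a *handler* over $\Gamma$ for $(e,e',X)$ is a family $h=(h_{\mathsf{op}})_{\mathsf{op}\in e}$ of elements of $R=T_{e'}X$ over $\Gamma,x:A_{\mathsf{op}},k:B_{\mathsf{op}}\Rightarrow_{e'}X$. We define $P[h,k]$ by the recursion (1). We say that $h$ *respects* $e$ if $P[h,k]=Q[h,k]$ for each axiom of $e$. This condition does not involve $\mathsf{hd}$, and it is stable under substitution. For such $h$, the element $\mathsf{hd}_h(m,x.n)$ of $R$ is defined for every $Y$, every $m$ in $T_eY$ over $\Gamma$, and every $n$ in $R$ over $\Gamma,x:Y$.

Terms are interpreted by reading each former as its operation, with $[\![H]\!]=([\![H_{\mathsf{op}}]\!])_{\mathsf{op}}$.

**Lemma 1 (substitution).** *Let $\sigma,\sigma'$ be substitutions of well-typed values.*

1. *Derivable judgements remain derivable after applying $\sigma$.*
2. *If $\sigma$ and $\sigma'$ are derivably equal at each variable, then $t[\sigma]=t[\sigma']$ is derivable for well-typed $t$.*
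3. *In a direct model, if $t$ and all $\sigma(y)$ have denotations, then so does $t[\sigma]$, and $[\![t[\sigma]]\!]=[\![t]\!]\circ[\![\sigma]\!]$.*

*Proof.* Part 1 is an induction on derivations. Substitution takes each rule instance to an instance of the same rule. For the premises expressing respect, this uses $P[H,k][\sigma]=P[H[\sigma],k]$.

Part 2 is an induction on $t$ using the congruence rules, with part 1 supplying their typing premises.

Part 3 is an induction on $t$. Each step is the naturality of one operation, together with stability of respect in the case of $\mathsf{hd}$.

In parts 1 and 3, passing under a binder requires the claim for weakenings of the terms $\sigma(y)$. This is immediate when they are variables. So run the induction first for such $\sigma$, and then in general. ∎

**Proposition 2.** *Part 1 of the Theorem holds for direct models.*

*Proof.* Suppose that $H$ has a denotation. By Lemma 1(3), $[\![H_{\mathsf{op}}(V,W)]\!]=[\![H]\!]_{\mathsf{op}}([\![V]\!],[\![W]\!])$ whenever $V,W$ have denotations. Induction along (1) therefore gives

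$$[\![P[H,k]]\!]=P\big[[\![H]\!],k\big].\tag{5}$$

Now use induction on derivations to show that typed terms have denotations, and that both sides of a derivable equation have the same denotation.

Suppose a rule has premises saying that $H$ respects $\mathcal E$. By the induction hypothesis and (5), $[\![H]\!]$ respects the corresponding index, so $\mathsf{hd}_{[\![H]\!]}$ is defined. All other operations are total. This settles the typing, equivalence and congruence rules.

For an axiom, the metavariables have denotations by the induction hypothesis. By Lemma 1(3), its two sides denote the two sides of the same axiom for elements. These are equal by the definition of a direct model. ∎

**Proposition 3.** *Part 2 of the Theorem holds for direct models.*

*Proof.* Let $\mathbb C$ have the value types as objects. Its morphisms $A\to B$ are the values $z:A\vdash V:B$ modulo derivable equality. Composition is substitution, which is well defined by Lemma 1(1,2). Product types are products by $(\times)$.

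Since objects are types, the indices are exactly the effects, in all three calculi. Interpret base types and sums as themselves, and put

$$T_\varepsilon A=(1\to A\,!\,\varepsilon),\qquad A\Rightarrow_\varepsilon B=(A\to B\,!\,\varepsilon).$$

Then every value type denotes itself. We make two identifications.

(a) *Elements of $A$ over $\Gamma$ are classes of values $\Gamma\vdash V:A$.* In one direction, substitute the nested tuple of the variables of $\Gamma$ for $z$. In the other, substitute the projections of $z$ for those variables. By $(\times)$, these maps are mutually inverse and preserve variables, tuples, projections and substitution.

(b) *Elements of $T_\varepsilon A$ over $\Gamma$ are classes of computations $\Gamma\vdash M:A\,!\,\varepsilon$.* Combine (a) with the maps $V\mapsto V\langle\rangle$ and $M\mapsto\lambda u.M$, where $u:1$ is fresh. They commute with substitution. They are mutually inverse because $(\lambda u.M)\langle\rangle=M$ and $\lambda u.V\langle\rangle=\lambda u.V\,u=V$.

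Define each operation by applying its term former to representatives, using (a) in value positions and (b) in computation positions. The congruence rules make this independent of the representatives. The operations are natural because substitution commutes with term formers.

For $\mathsf{hd}$ we must check that the resulting term is well typed. If $H$ represents $h$ clause by clause, then $P[H,k]$ represents $P[h,k]$, since both are defined by (1). Hence $h$ respects $(\Sigma,\mathcal E)$ exactly when $H$ respects $\mathcal E$, as required.

Every instance of an axiom for elements is represented by a syntactic instance of that axiom. So we have a direct model. By induction on terms, each value or computation denotes its own class, and each handler denotes the family of classes of its clauses. Terms with equal denotations are therefore derivably equal, using congruence in the case of handlers. ∎

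## 4. Models and direct models are interchangeable

**Proposition 4.** *Every model determines a direct model with the same interpretation of terms, and conversely.*

The category and the chosen objects stay fixed throughout the proof.

### Step 1: the handler-free part

*Morphisms.* By Yoneda, the natural operations $f,\iota_j,\mathsf{op},\mathsf{ret}$ are composition with unique morphisms $f,\iota_j,\mathsf{op},\eta$.

*Functions.* A natural application amounts to a natural map $v\mapsto v\,x$ with $x$ fresh, since $v\,w=(v\,x)[w/x]$. The axioms $(\to)$ say exactly that this map is inverse to $n\mapsto\lambda x.n$. So these operations amount to item 2 of §2.2, with $\lambda x.n=\Lambda n$ and $v\,w=\mathrm{ev}\circ\langle v,w\rangle$.

*Sums.* Likewise, a natural $\mathsf{case}$ amounts to a natural map $(n_j)_j\mapsto\mathsf{case}\ z\ \{\iota_jx\mapsto n_j\}_j$ with $z$ fresh. The axioms $(+)$ say exactly that it is inverse to restriction, $n\mapsto(n[\iota_jx/z])_j$. An inverse of restriction is automatically natural. So $\mathsf{case}$ amounts to item 3, and its value at $v$ is $[n_j]_j\circ\langle\mathrm{id},v\rangle$.

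*Monads.* We use the following standard fact [9, §4].

> Strong monads on $\mathbb C$ correspond, by $g^\dagger=\mu\circ Tg\circ\theta$, to the following data: objects $TX$, maps $\eta:X\to TX$, and an operation, natural in $Z$, sending $g:Z\times X\to TY$ to $g^\dagger:Z\times TX\to TY$. These must satisfy $(\eta\pi_2)^\dagger=\pi_2$ for $Z=1$, and
> $$g^\dagger\circ(\mathrm{id}\times\eta)=g,\qquad g'^\dagger\circ(\mathrm{id}\times g^\dagger)\circ\alpha=\big(g'^\dagger\circ(\mathrm{id}\times g)\circ\alpha\big)^\dagger.$$

Natural operations $(-)^\dagger$ and $\mathsf{let}$ determine each other by

$$(\mathsf{let}\ x=m\ \mathsf{in}\ n)=n^\dagger\circ\langle\mathrm{id},m\rangle,\qquad g^\dagger(z,u)=(\mathsf{let}\ x=u\ \mathsf{in}\ g(z,x)).$$

Written with variables, the three quoted equations are

$$\begin{gathered}
(\mathsf{let}\ x=u\ \mathsf{in}\ \mathsf{ret}\ x)=u,\qquad(\mathsf{let}\ x=\mathsf{ret}\ y\ \mathsf{in}\ g(z,x))=g(z,y),\\
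(\mathsf{let}\ y=(\mathsf{let}\ x=u\ \mathsf{in}\ g(z,x))\ \mathsf{in}\ g'(z',y))=(\mathsf{let}\ x=u\ \mathsf{in}\ \mathsf{let}\ y=g(z,x)\ \mathsf{in}\ g'(z',y)).
\end{gathered}$$

These are instances of (let). Conversely, every instance of (let) over $\Gamma$ follows from them by substitution, putting the tuple of variables of $\Gamma$ for both $z$ and $z'$. So $\mathsf{ret}$ and $\mathsf{let}$ amount to item 1.

The two interpretations now have the same clauses for all handler-free formers. In particular, (Ax) is equivalent to the condition in item 4.

### Step 2: Kura's handler definitions in variables

The map $(h_{\mathsf{op}})_{\mathsf{op}}\mapsto\langle\Lambda(h_{\mathsf{op}}\circ\alpha^{-1})\rangle_{\mathsf{op}}$ is a natural bijection from handlers to elements of $\mathcal H$. Identify them along it. Then the two definitions of $[\![H]\!]$ agree, and $(\pi_{\mathsf{op}}h)\langle v,k\rangle=h_{\mathsf{op}}(v,k)$.

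Name the three projections in (2) $h,\delta,k$, where $\delta$ is the tuple of variables of $\Delta$. The clauses (2) then become the clauses (1), so $\overline P(h,\langle\delta,k\rangle)=P[h,k]$. Thus $h$ is admissible exactly when it respects $e$.

Next, we have

$$Tg\circ\theta\circ\langle p,m\rangle=(\mathsf{let}\ x=m\ \mathsf{in}\ \mathsf{ret}\ g(p,x)),\qquad\mu\circ w=(\mathsf{let}\ y=w\ \mathsf{in}\ y).$$

The first right-hand side is $\mu\circ T(\eta\circ g\circ(p\times\mathrm{id}))\circ\theta\circ\langle\mathrm{id},m\rangle$, so the first equation follows from $\mu\circ T\eta=\mathrm{id}$ and naturality of $\theta$. The second follows from $T\pi_2\circ\theta=\pi_2$.

With these formulas, the laws (3) read

$$\begin{array}{ll}
(\mathrm{A1})&a_h(\mathsf{ret}\ r)=r,\\[2pt]
(\mathrm{A2})&a_h(\mathsf{let}\ y=w\ \mathsf{in}\ y)=a_h(\mathsf{let}\ y=w\ \mathsf{in}\ \mathsf{ret}\ a_h(y)),\\[2pt]
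(\mathrm{A3})&a_h(\mathsf{let}\ y=\mathsf{op}(v)\ \mathsf{in}\ \mathsf{ret}\,(k\,y))=h_{\mathsf{op}}(v,k).
\end{array}$$

The last clause of (4) interprets handling by the operation

$$\mathsf{hd}_h(m,x.n)=a_h(\mathsf{let}\ x=m\ \mathsf{in}\ \mathsf{ret}\ n).\tag{6}$$

Here and below, $\mathsf{let}$ and $\mathsf{ret}$ belong to $T=T_e$. In $\mathsf{ret}\ n$, the element $n$ of $R$ is returned as a value.

### Step 3: the handler laws

**Lemma 5.** *Fix a handler-free part and $(e,e',X)$, and let $h$ range over handlers that respect $e$.*

1. *If a natural operation $a$ satisfies (A1)–(A3), then the operation $\mathsf{hd}$ defined by (6) satisfies (H1)–(H3).*
2. *If a natural operation $\mathsf{hd}$ satisfies (H1)–(H3), then $a_h(s):=\mathsf{hd}_h(s,r.r)$ satisfies (6) and (A1)–(A3).*

*In both cases the new operation is natural.*

*Proof.* Naturality holds because each new operation is a composite of natural ones.

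**Part 1.** For (H1), the unit law and (A1) give

$$\mathsf{hd}_h(\mathsf{ret}\ v,x.n)=a_h(\mathsf{ret}\ n[v/x])=n[v/x].$$

Equation (H3) is (A3) with $k=\lambda x.n$.

For (H2), let $s$ be an element of $TR$ over $\Gamma,x$, and put $w=(\mathsf{let}\ x=l\ \mathsf{in}\ \mathsf{ret}\ s)$. By (let), we have $(\mathsf{let}\ y=w\ \mathsf{in}\ q)=(\mathsf{let}\ x=l\ \mathsf{in}\ q[s/y])$ for any $q$ over $\Gamma,y$. So (A2) becomes

$$a_h(\mathsf{let}\ x=l\ \mathsf{in}\ s)=a_h(\mathsf{let}\ x=l\ \mathsf{in}\ \mathsf{ret}\ a_h(s)).$$

Take $s=(\mathsf{let}\ y=m\ \mathsf{in}\ \mathsf{ret}\ n)$. By associativity, the left side is $\mathsf{hd}_h(\mathsf{let}\ x=l\ \mathsf{in}\ m,\ y.n)$. By definition, the right side is $\mathsf{hd}_h(l,\ x.\mathsf{hd}_h(m,y.n))$.

**Part 2.** By (H2) and then (H1),

$$a_h(\mathsf{let}\ x=m\ \mathsf{in}\ \mathsf{ret}\ n)=\mathsf{hd}_h(m,\ x.\mathsf{hd}_h(\mathsf{ret}\ n,r.r))=\mathsf{hd}_h(m,x.n),$$

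which is (6). Equation (A1) is an instance of (H1). Both sides of (A2) equal $\mathsf{hd}_h(w,y.a_h(y))$, the left by (H2) and the right by (6). Finally, by (6), (H3) and $(\to)$, the left side of (A3) is

$$\mathsf{hd}_h(\mathsf{op}(v),y.k\,y)=h_{\mathsf{op}}(v,\lambda y.k\,y)=h_{\mathsf{op}}(v,k).\qquad∎$$

Steps 1 and 2 and Lemma 5(1) turn a model into a direct model. The same steps and Lemma 5(2) turn a direct model into a model. In both directions (6) holds, and admissibility coincides with respect. Hence the interpretations agree, including their domains of definition. This proves Proposition 4. ∎

**Proof of the Theorem.** Given a model, pass to its direct model by Proposition 4 and apply Proposition 2. This proves part 1. For part 2, take the direct model of Proposition 3 and convert it to a model by Proposition 4. ∎

## 5. Comparison with the original proof

The models, the interpretation and the term category are those of [3]. Both proofs use the usual substitution lemmas and the Kleisli presentation of strong monads. The remaining work compares as follows.

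| Task | In [3] | Here |
|---|---|---|
| Soundness of the handler axioms | Calculations with strengths and associators, more than twenty steps for (H2) alone | Lemma 5(1), where (H2) is one substitution into (A2) |
| Monads and exponentials in the term model | Laws checked on explicit thunked terms, using an auxiliary Kleisli category | Axioms of the calculus, converted by the same Step 1 that serves for soundness |
| Algebra laws in the term model | Expansion and normalisation of composites of $\mu$, $\theta$ and $T(\mathbf{handle})$ | Lemma 5(2) |
| Terms denote themselves | An induction with further calculations for binders, handlers and handling | Immediate from the definition of the operations |
| Effect theories | The handler calculations for soundness and completeness are done again | The same proof, using (5) and the agreement of (1) with (2) |
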